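\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\zl}{\underline\zeta}
\newcommand{\zu}{\overline\zeta}

\title[The shock of the exclusion process with Langmuir kinetics]{Fluctuations of the localised shock in the exclusion process with Langmuir kinetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the stationary fluctuations of the shock in the open totally asymmetric exclusion process with Langmuir kinetics, when both boundary rates are less than $1/2$. On $N$ sites the position of the shock is asymptotically Gaussian on the scale $\sqrt N$. Near the shock the state is a mixture of two Bernoulli measures with error-function weights. This confirms the exponent predicted by Parmeggiani, Franosch and Frey. The variance is explicit, and in general it is not the one given by domain wall theory. The proof needs no formula for the stationary measure: it compares the process, along each characteristic, with exact product solutions.
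\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The totally asymmetric simple exclusion process (TASEP) with Langmuir kinetics was introduced in~\cite{PFF03} as a model of molecular motors. Particles enter a segment of $N$ sites on the left, hop to the right and leave on the right. They also attach to and detach from every site, at rates of order $1/N$. For an open set of parameters, the stationary state is made of a low-density phase and a high-density phase, separated by a shock pinned inside the segment. The problem is to find the size and the law of the fluctuations of this shock. We first reduce it to three properties of each phase, and then prove these properties.

\subsection{State of the art}

The phase diagram was derived by mean-field and hydrodynamic arguments in~\cite{PFF03,EJS03,PRWKS03,PFF04}. Simulations in~\cite{PFF03} indicated that the shock is spread over about $N^{1/2}$ sites, whereas mean-field theory gives a bounded width. The usual explanation is \emph{domain wall theory}~\cite{KSKS98}, adapted to this model in~\cite{EJS03} (see also~\cite{JS04,PFF04}). It replaces the shock by a random walk in a confining potential, and predicts a Gaussian law with an explicit variance. To our knowledge neither the exponent nor the law has been established.

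The hydrodynamic limit for a related class of exclusion processes on a segment with a source term is proved in~\cite{XZ24}. Results on fluctuations concern the conservative dynamics. On $\Z$, the shock between two Bernoulli measures is located by a second class particle~\cite{FKS91}, which is diffusive~\cite{FF94}; several shocks are treated in~\cite{FFV00}. For general profiles, the initial fluctuations are carried along characteristics~\cite{Rez02,Sep02}. On a segment, the stationary fluctuations and the delocalised shock of the coexistence line are described in~\cite{BW19,SY26}, starting from exact representations of the stationary measure. No such representation is known with Langmuir kinetics, and the model has no conserved height function.

In this article we prove a central limit theorem for the shock, jointly with the density fluctuations of the two phases. The exponent $1/2$ and the Gaussian law are confirmed, but the predicted variance is not. The reason is that fluctuations are compressed or dilated on their way to the shock, so they do not arrive with their local equilibrium variance. When attachment and detachment rates are equal, the true variance is always larger than the predicted one, by a factor which tends to $2$ for weak shocks. For equal rates our result covers the whole shock phase. For unequal rates it covers the part where both boundary rates are less than $1/2$; see Remark~\ref{rem:limits} for the rest.

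The method has a stability part and a consistency part. Second class particles are used as moving barriers, as in~\cite{FKS91}, and to paste solutions together, as in~\cite{FFV00}. A microscopic version of front tracking~\cite{Daf72} then traps the process, near each characteristic, between two product solutions whose densities differ by $o(N^{-1/4})$. The resulting error on the flux across the characteristic is quadratic in this difference, hence $o(\sqrt N)$. The only analytic input is a rough second-order Boltzmann--Gibbs estimate for product measures, in the spirit of~\cite{GJ14}.

\section{The general method}

\subsection{Set up and notation}

Fix $\alpha,\beta\in(0,\frac12)$ and $a,b>0$. Put
\[
\Omega:=a+b,\qquad \kappa:=a/\Omega,\qquad j(r):=r(1-r),\qquad v(r):=1-2r .
\]
The constants $c,C$ and those in $O(\cdot)$ depend only on $\alpha,\beta,a,b$. With time accelerated by $N$, the generator on $\{0,1\}^{\{1,\dots,N\}}$ is
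\begin{align*}
\cL_NF(\eta):={}&N\sum_{x=1}^{N-1}\eta(x)(1-\eta(x+1))\,[F(\eta^{x,x+1})-F(\eta)]\\
&+N\alpha(1-\eta(1))\,[F(\eta^1)-F(\eta)]+N\beta\,\eta(N)\,[F(\eta^N)-F(\eta)]\\
&+\sum_{x=1}^N\big(a(1-\eta(x))+b\,\eta(x)\big)\,[F(\eta^x)-F(\eta)],
\end{align*}
where $\eta^{x,x+1}$ is $\eta$ with two sites exchanged and $\eta^x$ is $\eta$ with one site flipped. We write $\mu_N$ for the stationary measure and $\nu_r$ for the Bernoulli measure of density $r$.

\medskip\noindent\emph{The profile.} The shock phase is defined by the following condition.

\medskip\noindent\textbf{(S)} There are $z_*\in(0,1)$ and $C^1$ solutions $\rho_-:[0,z_*]\to(0,\frac12)$ and $\rho_+:[z_*,1]\to(\frac12,1)$ of $j(\rho)'=a-\Omega\rho$, with $\rho_-(0)=\alpha$, $\rho_+(1)=1-\beta$ and $\rho_-(z_*)+\rho_+(z_*)=1$.

\medskip
Let $\rho$ equal $\rho_-$ on $[0,z_*]$ and $\rho_+$ on $(z_*,1]$. Put $D:=\rho_+(z_*)-\rho_-(z_*)$ and $q:=a(1-\rho)+b\rho$. Define $S$, on each side of $z_*$, by
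\begin{equation}\label{eq:S}
\big(v(\rho)S\big)'=q-2\Omega S,\qquad S(0)=j(\alpha),\qquad S(1)=j(\beta),
\end{equation}
and set
\begin{equation}\label{eq:sigma}
\sigma^2:=\frac{S(z_*-)+S(z_*+)}{2\Omega D}.
\end{equation}

\medskip\noindent\emph{The coupling.} Attach independent Poisson clocks of rate $N$ to the bonds of $\Z$ and of rate $\Omega$ to its sites. Each ring carries an independent uniform mark $U\in(0,1)$. A process on an interval $[1,\Lambda]$ is specified by an entry, an exit and a bulk \emph{threshold} $(e,o,\theta)$, which may depend on time.
\begin{itemize}
\item When the bond $(x,x+1)$ rings, a particle at $x$ moves to $x+1$ if that site is empty. Site $0$ counts as occupied if $U\le e$, and site $\Lambda+1$ if $U\le o$.
\item When a site rings, it is \emph{reset} to $\one_{U\le\theta}$.
\end{itemize}
Our model has $\Lambda=N$ and thresholds $(\alpha,1-\beta,\kappa)$. All these updates are increasing in the configuration and in the thresholds.

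\medskip\noindent\emph{Fluxes.} Let $y$ be a right-continuous integer-valued path. The flux $\Gamma_y[\omega](s,t]$ of a process $\omega$ across $y$ is the number of jumps across the bond $(y_{u-},y_{u-}+1)$ at times $u\in(s,t]$, minus
\[
\sum_{u\in(s,t]}\sum_x\big(\one_{x\le y_u}-\one_{x\le y_{u-}}\big)\,\omega_u(x).
\]
Thus $\Gamma_0$ is the entry current. If $R_y$ is the net number of particles added by resets at sites $x\le y_{u-}$, we have the mass balance
\begin{equation}\label{eq:balance}
\sum_{x\le y_t}\omega_t(x)-\sum_{x\le y_s}\omega_s(x)=\big(\Gamma_0-\Gamma_y+R_y\big)[\omega](s,t].
\end{equation}

\medskip\noindent\emph{Fronts.} Let $\omega\le\omega'$ have ordered boundary thresholds, and the same bulk threshold from time $s$ on. Their \emph{discrepancies} move by unit steps, keep their order, are erased by resets, and are created only at the two ends.

To \emph{launch a front} at time $s$ from $x$, colour red the discrepancies in $[1,x]$ and those created later at the left end. Colour the others blue. Let $X_t$ be the rightmost red one ($0$ if there is none) and $Y_t$ the leftmost blue one ($\Lambda+1$ if there is none). We use two properties.
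\begin{itemize}
\item[\textbf{(P1)}] $X$ increases, and $Y$ decreases, only by unit steps. Moreover $\omega(X)=0$ and $\omega'(Y)=1$ when these sites are in $[1,\Lambda]$.
\item[\textbf{(P2)}] The \emph{pasted} process, equal to $\omega$ on $[1,X]$ and to $\omega'$ on $(X,\Lambda]$, follows the bulk rules and has the entry threshold of $\omega$.
\end{itemize}
The first is immediate. For the second, note that the pasted process is $\omega$ plus the blue discrepancies. On a bond with no blue (no red) discrepancy it coincides with $\omega$ (with $\omega'$) before and after a ring. On a bond with one of each it reads $(0,1)$, and nothing moves. A reset, or an entry in $\omega$, gives the site the same value in all three processes. An entry in $\omega'$ alone creates a red discrepancy, which leaves the pasted process unchanged.

\medskip\noindent\emph{The two phases.} The density along a characteristic issued from the left end, and the position of this characteristic, are
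\[
r(t):=\kappa+(\alpha-\kappa)e^{-\Omega t},\qquad \xi(t):=\int_0^tv(r(u))\dd u .
\]
We have $\rho_-(\xi(t))=r(t)$, and this formula extends $\rho_-$ a little beyond $z_*$. Let $\tau:=\xi^{-1}$ and $\tau_*:=\tau(z_*)$. Fix $t_*>0$ such that $0<r<\frac12$ on $[-t_*,\tau_*+5t_*]$ and $\xi(\tau_*+5t_*)<1$.

The \emph{left phase} $\eta^-$ is the process on $[1,N_-]$, with $N_-:=\lfloor N\xi(\tau_*+3t_*)\rfloor$, which has thresholds $(\alpha,0,\kappa)$ and is empty at time $0$. Reversing space and exchanging particles with holes swaps $(\alpha,a)$ with $(\beta,b)$. This mirror symmetry defines the \emph{right phase} $\eta^+$ on an interval $[N_+,N]$. It has thresholds $(1,1-\beta,\kappa)$ and is full at time $0$. By monotonicity, $\eta^-\le\eta^+$ on $[N_+,N_-]$ at all times.

Finally we fix the scales
\[
\delta:=N^{-0.27},\qquad \cE:=N\delta^2=N^{0.46},\qquad T:=(\log N)^2,
\]
and a constant $t_1$ which exceeds $\tau_*+t_*+3$ and its mirror image. We write $x_*:=\lfloor Nz_*\rfloor$ and $y_s(t):=\lfloor N\xi(t-s)\rfloor$.

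\subsection{Abstract assumptions}

We state the assumptions for the left phase, and require their mirror images for the right phase. Each estimate must hold with probability tending to one, simultaneously over the indicated range.

\medskip\noindent\textbf{(H1) Local equilibrium.} For $t\in[t_1,T]$ and all intervals $I\subset[1,N\xi(\tau_*+t_*/2)]$,
\[
\sum_{x\in I}\big(\eta^-_t(x)-\rho_-(x/N)\big)=O\Big(\cE\Big(1+\frac{|I|}{N\delta}\Big)\Big).
\]
Moreover, if $x_N/N\to z_*$, the law of $\eta^-_T$ seen from $x_N$ converges weakly to $\nu_{\rho_-(z_*)}$.

\medskip\noindent\textbf{(H2) Consistency along characteristics.} For $s\in\delta\Z$ and $2\le s\le t\le\min(T,s+\tau_*+t_*)$,
\[
\Gamma_{y_s}[\eta^-](s,t]=N\int_0^{t-s}r(u)^2\dd u+O(\cE).
\]

\medskip\noindent\textbf{(H3) Consistency at the boundary.} Let $K^-_t:=\Gamma_0[\eta^-](0,t]-Nj(\alpha)t$. There are independent Bernoulli variables $\chi^-_x$ of mean $\alpha$ such that, for $2\le s\le T$,
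\[
K^-_T-K^-_s=\sum_{1\le x\le Nv(\alpha)(T-s)}(\chi^-_x-\alpha)+O(\cE).
\]
The family $\chi^-$ is independent of its mirror image $\chi^+$. The site clocks are independent of the triple formed by $\chi^-$, $\chi^+$ and the bond clocks.

\subsection{The abstract approach}

The \emph{shock position} $\mathsf X_N(\eta)$ is the smallest minimiser of $x\mapsto\sum_{y\le x}(\eta(y)-\frac12)$ on $\{0,\dots,N\}$.

\begin{theorem}[Reduction to the two phases]\label{thm:abstract}
Assume \textbf{(S)} and \textbf{(H1)}--\textbf{(H3)}. Let $Z$ be a standard Gaussian variable and $B$ an independent standard Brownian motion. Then, under $\mu_N$,
\begin{align}
\frac{\mathsf X_N-Nz_*}{\sqrt N}&\Longrightarrow\sigma Z,\label{eq:clt}\\
\frac1{\sqrt N}\sum_{x\le Nz}\big(\eta(x)-\rho(x/N)\big)&\Longrightarrow B\Big(\int_0^zS\Big)-D\sigma Z\,\one_{z>z_*},\label{eq:height}
\end{align}
jointly for any finite set of $z\in[0,1]\setminus\{z_*\}$. For each $w\in\mathbb R$, the measure $\mu_N$ seen from the site $\lfloor Nz_*+w\sqrt N\rfloor$ converges weakly to
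\begin{equation}\label{eq:local}
\PP(\sigma Z>w)\,\nu_{\rho_-(z_*)}+\PP(\sigma Z\le w)\,\nu_{\rho_+(z_*)}.
\end{equation}
\end{theorem}

\begin{proof}
All estimates below hold with probability tending to one.

\medskip\noindent\emph{Step 1. The mass of one phase.} Let $M^-_x(t)$ be the net number of particles added to $\eta^-$ by resets at $x$, minus $\int_0^t(a-\Omega\eta^-_u(x))\dd u$. These are orthogonal martingales, whose predictable brackets have density $a(1-\eta^-(x))+b\,\eta^-(x)$. Put
\[
H^-_t(x):=\sum_{y\le x}\big(\eta^-_t(y)-\rho_-(y/N)\big),\qquad H^+_t(x):=\sum_{y>x}\big(\eta^+_t(y)-\rho_+(y/N)\big).
\]
The profile satisfies
\[
\frac{\mathrm d}{\mathrm dt}\int_0^{\xi(t)}\rho_-=j(r)-r^2=j(\alpha)+\int_0^{\xi(t)}(a-\Omega\rho_-)-r^2 .
\]
Subtract this identity from~\eqref{eq:balance} along $y_s$, and use \textbf{(H2)}. We obtain a linear integral equation for $t\mapsto H^-_t(y_s(t))$, whose solution is
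\begin{equation}\label{eq:H}
H^-_t(y_s(t))=\int_s^te^{-\Omega(t-u)}\Big(\mathrm dK^-_u+\sum_{x\le y_s(u)}\mathrm dM^-_x(u)\Big)+O(\cE).
\end{equation}
The right-hand side is uniformly $O(N^{0.51})$, by \textbf{(H3)}, Hoeffding's inequality and Bernstein's inequality for martingales. Together with \textbf{(H1)} and symmetry, this gives $H^\pm_t(x_*)=O(N^{0.51})$ on $[t_1,T]$.

\medskip\noindent\emph{Step 2. Pasting the phases.} Launch a front of the pair $\eta^-\le\eta^+$ on $[N_+,N_-]$, at time $t_1$ from $x_*$. Let $\eta$ be the process with generator $\cL_N$ which at time $t_1$ equals $\eta^-$ on $[1,x_*]$ and $\eta^+$ on $(x_*,N]$. Let $\vartheta$ be the first time when $|X_t-x_*|>N^{0.6}$.

By \textbf{(H1)}, for intervals $I$ within distance $3N^{0.6}$ of $x_*$,
\begin{equation}\label{eq:disc}
\sum_{x\in I}\big(\eta^+_t(x)-\eta^-_t(x)\big)=D|I|+O(\cE).
\end{equation}
Consecutive discrepancies in this region are therefore at distance at most $N^{0.47}$. Hence $X$ and $Y$ stay within $2N^{0.6}$ of $x_*$ up to and including time $\vartheta\wedge T$. By \textbf{(P2)}, until that time $\eta=\eta^-$ on $[1,X]$ and $\eta=\eta^+$ on $(X,N]$.

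We now compute $G_t:=\sum_x(\eta_t(x)-\rho(x/N))$ in two ways. First, by~\eqref{eq:disc},
\begin{equation}\label{eq:G1}
G_t=H^-_t(x_*)+H^+_t(x_*)-D(X_t-x_*)+O(\cE).
\end{equation}
Second, \textbf{(S)} gives $j(\alpha)-j(\beta)+\int_0^1(a-\Omega\rho)=0$. Let $K^+$ be the centred exit current of $\eta^+$, and $M_x$ the reset martingales of $\eta$. The balance of the total mass yields
\begin{equation}\label{eq:G2}
G_t=e^{-\Omega(t-t_1)}G_{t_1}+\int_{t_1}^te^{-\Omega(t-u)}\Big(\mathrm dK^-_u-\mathrm dK^+_u+\sum_x\mathrm dM_x(u)\Big)+O(1).
\end{equation}
Thus $G_t=O(N^{0.51})$, and~\eqref{eq:G1} gives $X_t-x_*=O(N^{0.51})$ on $[t_1,\vartheta\wedge T]$. This forces $\vartheta>T$.

Couple $\eta$ with a stationary copy. No discrepancy is created, and each one is erased at rate at least $\Omega$. So the law of $\eta_T$ is within $Ne^{-\Omega(T-t_1)}\to0$ of $\mu_N$ in total variation, and it is enough to study $\eta_T$.

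By \textbf{(H1)}, the sum of $\eta_T-\frac12$ over $(x,X_T]$ is negative when $X_T-x\ge N^{0.47}$. Its sum over $(X_T,x]$ is positive when $x-X_T\ge N^{0.47}$. Hence $|\mathsf X_N(\eta_T)-X_T|\le N^{0.47}$.

\medskip\noindent\emph{Step 3. The Gaussian limit.} For $p\in[0,\infty]$ define
\[
W^-(p):=\frac1{\sqrt N}\int_{t_1}^Te^{-\Omega(T-u)}\Big(\one_{T-u\le p}\dd K^-_u+\sum_{x\le x_*}\one_{T-u+\tau(x/N)\le p}\dd M_x(u)\Big).
\]
Define $W^+$ in the same way from $-K^+$, the sites $x>x_*$ and the travel times of the right phase. Write $\tau_*^+$ for the mirror image of $\tau_*$.

In~\eqref{eq:H} take $t=T$ and $s\in\delta\Z$ closest to $T-\tau(z)$. Rounding $s$ changes the noise by a term of variance $O(N\delta)$, plus $O(\cE)$. Replacing $M^-_x$ by $M_x$ only affects $O(N^{0.6})$ sites. Therefore
\[
N^{-1/2}H^-_T(\lfloor Nz\rfloor)=W^-(\tau(z))+o(1)\quad\text{in probability, for }0\le z\le z_*,
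\]
and similarly on the right. With~\eqref{eq:G1}--\eqref{eq:G2} we get
\begin{equation}\label{eq:XW}
-D\,\frac{X_T-x_*}{\sqrt N}=\big[W^-(\infty)-W^-(\tau_*)\big]+\big[W^+(\infty)-W^+(\tau^+_*)\big]+o(1).
\end{equation}

By \textbf{(H3)} and an integration by parts, the boundary terms in $W^\pm$ are weighted sums of the independent variables $\chi^\pm_x$, up to $o(1)$. Lindeberg's theorem applies to them.

For the bulk terms, put $\chi^\pm$ and the bond clocks in the initial $\sigma$-field. The $M_x$ remain martingales. The normalised integrals have jumps of size at most $N^{-1/2}$, and by \textbf{(H1)} their brackets converge in probability to constants. By the martingale central limit theorem, their conditional characteristic functions converge to Gaussian ones. In particular they are asymptotically independent of the boundary terms.

So $W^-$ and $W^+$ converge, in finite-dimensional distributions, to independent centred Gaussian processes with independent increments. The variance $V(p)$ of the limit of $W^-(p)$ satisfies
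\[
V'(p)=j(\alpha)v(\alpha)e^{-2\Omega p}+\int_0^{z_*}\one_{\tau(z)\le p}\,q(z)\,e^{-2\Omega(p-\tau(z))}\dd z .
\]
Since $\tau'=1/v(\rho_-)$, equation~\eqref{eq:S} says that $V'(\tau(z))=v(\rho_-(z))S(z)$ for $z<z_*$. Hence $V(\tau(z))=\int_0^zS$. Since $v(\rho_-(z_*))=D$, we also have $V'(p)=DS(z_*-)e^{-2\Omega(p-\tau_*)}$ for $p\ge\tau_*$, so that
\[
V(\infty)-V(\tau_*)=\frac{D\,S(z_*-)}{2\Omega}.
\]
Adding the mirror term in~\eqref{eq:XW} proves~\eqref{eq:clt}. The sum in~\eqref{eq:height} equals $H^-_T(\lfloor Nz\rfloor)$ for $z<z_*$, and $G_T-H^+_T(\lfloor Nz\rfloor)$ for $z>z_*$. So~\eqref{eq:height} follows from~\eqref{eq:G1} and the independence of increments.

\medskip\noindent\emph{Step 4. The local state.} Let $\mu$ be a limit point of $\mu_N$ seen from $x_N:=\lfloor Nz_*+w\sqrt N\rfloor$. It is stationary for TASEP on $\Z$, because resets are slower than jumps by a factor $N$. By~\eqref{eq:clt}, $|X_T-x_N|\to\infty$ in probability. So near $x_N$ the configuration $\eta_T$ equals $\eta_T^-$ or $\eta_T^+$, and \textbf{(H1)} gives $\mu\le\nu_{\rho_-(z_*)}+\nu_{\rho_+(z_*)}$.

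By Liggett's theorem~\cite{Lig76}, every stationary measure of TASEP on $\Z$ is a mixture of Bernoulli measures and of the frozen configurations $\one_{[n,\infty)}$. Hence $\mu=\pi\nu_{\rho_-(z_*)}+(1-\pi)\nu_{\rho_+(z_*)}$ for some $\pi\in[0,1]$.

Consider the event that the average of $\eta_T$ over $[x_N-m,x_N+m]$ is less than $\frac12$. By \textbf{(H1)} it differs from $\{X_T>x_N\}$ by an event whose probability vanishes as $N\to\infty$ and then $m\to\infty$. Thus $\pi=\PP(\sigma Z>w)$.
\end{proof}

\section{The localised shock}

In domain wall theory the shock jumps to the right at rate $j(\rho_+)/(\rho_+-\rho_-)$ and to the left at rate $j(\rho_-)/(\rho_+-\rho_-)$. The logarithm of the ratio of these rates vanishes at $z_*$, with slope $-\Omega D/j(\rho_-(z_*))$. The invariant law of this walk is therefore asymptotically Gaussian with variance $N\sigma_{\rm dw}^2$, where
\[
\sigma_{\rm dw}^2:=\frac{j(\rho_-(z_*))}{\Omega D}.
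\]
This is~\eqref{eq:sigma} with $S$ replaced by the local equilibrium variance $j(\rho)$. We can now state our main theorem.

\begin{theorem}[Stationary fluctuations of the shock]\label{thm:main}
Let $\alpha,\beta\in(0,\frac12)$ and $a,b>0$ satisfy \textbf{(S)}. Then the limits~\eqref{eq:clt}, \eqref{eq:height} and~\eqref{eq:local} hold, with $\sigma$ given by~\eqref{eq:S}--\eqref{eq:sigma}. In particular
\[
\lim_{N\to\infty}\mu_N\Big[\eta\big(\lfloor Nz_*+w\sqrt N\rfloor\big)\Big]=\rho_-(z_*)+D\,\PP(\sigma Z\le w).
\]
If $\alpha\le\kappa\le1-\beta$, then $\sigma>\sigma_{\rm dw}$.

When $a=b$, condition \textbf{(S)} reads $|\alpha-\beta|<a<1-\alpha-\beta$. In this case $D=1-\alpha-\beta-a$ and
\begin{equation}\label{eq:explicit}
\sigma^2=\frac1{4aD}\Big[1-\frac D4\Big(v(\alpha)+\frac1{v(\alpha)}+v(\beta)+\frac1{v(\beta)}\Big)\Big],\qquad \sigma_{\rm dw}^2=\frac{1-D^2}{8aD}.
\end{equation}
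\end{theorem}

For instance, $\alpha=\beta=0.2$ and $a=b=0.3$ give $\sigma^2=11/6$ and $\sigma^2_{\rm dw}=91/72$.

The statements about $\sigma$ are elementary. One checks that $q-2\Omega j(\rho)=v(\rho)^2\rho'$, so that
\[
\big(v(\rho)(S-j(\rho))\big)'=-2\Omega\,(S-j(\rho))+2\rho'j(\rho).
\]
Integrating from each end shows that $S-j(\rho)$ has the sign of $\rho'$ on each side of $z_*$. If $\alpha\le\kappa\le1-\beta$, both branches are nondecreasing and at least one is increasing, whence $\sigma>\sigma_{\rm dw}$. If $a=b$, then $\rho_\pm'=a$, and on the left
\[
S=\frac12-\Big(\frac12-j(\alpha)\Big)\frac{v(\rho)}{v(\alpha)}.
\]
This and its mirror image give~\eqref{eq:explicit}.

By Theorem~\ref{thm:abstract} and symmetry, it remains to prove \textbf{(H1)}--\textbf{(H3)} for the left phase. This is done in the next two sections.

\begin{remark}\label{rem:limits}
When $a\ne b$, a shock can also be present with one boundary rate at least $1/2$. This is the case for the value $\beta=0.6$ simulated in~\cite{PFF03}. The characteristics are then tangent to that boundary, and our proof does not apply. We also use total asymmetry, in \textbf{(P2)} and in Lemma~\ref{lem:shield}.
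\end{remark}

\section{Stability properties}

We write \emph{w.o.p.} (with overwhelming probability) when the probability of failure is $O_k(N^{-k})$ for every $k$, uniformly in the parameters. Polynomially many such events can be intersected.

W.o.p., each subinterval of $[0,T]$ of length $N^{-3}$ contains at most $(\log N)^2$ rings of the clocks in $[-N^2,N^2]$. The estimates on particle numbers and fluxes which we prove at fixed times therefore hold simultaneously at all times. We use this without further comment.

\subsection{Product solutions and their fronts}

A \emph{product solution} of density $\varrho(t)$ is a process on $[1,N^2]$, started from $\nu_{\varrho(0)}$, with thresholds $(\varrho,\varrho,\theta)$ such that $\dot\varrho=\Omega(\theta-\varrho)$. Its law at time $t$ is $\nu_{\varrho(t)}$. Indeed the jumps preserve this measure, and the resets act on each site separately. We also allow the resets to be switched off, in which case $\varrho$ is constant. The next estimate is proved in Appendix~\ref{app}.

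\begin{proposition}[Flux of a product solution]\label{prop:flux}
Let $\zeta$ be a product solution of density $\varrho$, and let $0\le s\le t\le T$. Let $\bar y:[s,t]\to[0,N^2/2]$ be a deterministic $C^1$ path with $0\le\bar y'\le N$ and $|\bar y'-Nv(\varrho)|\le\lambda N$. Put $y:=\lfloor\bar y\rfloor$. Then w.o.p.
\[
\Big|\Gamma_y[\zeta](s,t]-\int_s^t\big(Nj(\varrho)-\varrho\,\bar y'\big)\dd u\Big|\le N^{0.44}+\lambda N^{0.57}.
\]
\end{proposition}

\begin{lemma}[Position of a front]\label{lem:front}
Let $\zeta\le\zeta'$ be product solutions with the same bulk threshold on a time interval $[s,s+C]$. Suppose that their densities satisfy there $\varrho+\varrho'<1$ and $c\lambda\le\varrho'-\varrho\le C\lambda$, for some $\lambda\in[\delta,1]$. Launch a front at time $s$ from $x\in[0,N]$. Then w.o.p., throughout this interval, $X_t$ and $Y_t$ are within $N^{0.72}$ of
\[
\bar y(t):=x+N\int_s^t(1-\varrho-\varrho')\dd u .
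\]
\end{lemma}

\begin{proof}
Along $\bar y$ the integrals in Proposition~\ref{prop:flux} are the same for $\zeta$ and $\zeta'$. So w.o.p. the net flux of discrepancies across $y=\lfloor\bar y\rfloor$, over any time interval, is at most $F:=C(N^{0.44}+\lambda N^{0.57})$ in absolute value.

Suppose that some red discrepancies are to the right of $y$ at time $t$. Since the last time when there was none, only red ones have crossed $y$, because discrepancies keep their order. Hence there are at most $F+1$ of them. In the same way, at most $F+1$ blue discrepancies are to the left of $y$.

Apply Hoeffding's inequality to $\zeta$ and $\zeta'$ separately. W.o.p. every interval of length $N^{0.715}$ contains at least $c\lambda N^{0.715}/2>F+1$ discrepancies. Therefore $X\le y+N^{0.715}$ and $Y\ge y-N^{0.715}$. There is no discrepancy between $X$ and $Y$, so $Y-X\le N^{0.715}+1$. The claim follows.
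\end{proof}

\subsection{Fronts as barriers}

\begin{lemma}\label{lem:shield}
Let $X,Y$ be a front of any pair, launched at time $s$ from $0$. Let $\omega,\omega'$ be two processes which follow the bulk rules on $[1,\Lambda]$ and undergo the same resets from time $s$ on.
\begin{itemize}
\item[(a)] Suppose that the entry threshold of $\omega$ is at most that of $\omega'$, and that $\omega(X)=0$ whenever $X\ge1$. Then $\omega\le\omega'$ on $[1,X]$ until $X$ first exceeds $\Lambda$.
\item[(b)] Suppose that $\omega$ has exit threshold $0$, that $\omega_s\le\omega'_s$, and that $\omega'(Y)=1$ whenever $Y\le\Lambda$. Then $\omega\le\omega'$ on $[Y,\Lambda]$.
\end{itemize}
\end{lemma}

\begin{proof}
We argue by induction on the rings. In (a), only a ring of the bond $(X,X+1)$ involves a site to the right of $X$. It cannot fill the site $X$ in $\omega$, so the order on $[1,X]$ persists. By \textbf{(P1)} the interval then gains at most one site, and $\omega$ vanishes there. In (b), a ring of $(Y-1,Y)$ cannot empty the site $Y$ in $\omega'$, and we conclude in the same way.
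\end{proof}

\subsection{Trapping along characteristics}

For $s\in\delta\Z$, let $\zeta^s$ be the product solution of density $r(\max(t-s,-t_*))$. Its bulk threshold is $r(-t_*)$ before time $s-t_*$, and $\kappa$ afterwards. We build all the initial configurations from one family of independent uniform variables. By monotonicity, the \emph{levels} $\zeta^s$ increase with $s$ if $\kappa<\alpha$, decrease with $s$ if $\kappa>\alpha$, and coincide if $\kappa=\alpha$.

\begin{proposition}\label{prop:trap}
There is a constant $k\in\mathbb N$ such that the following holds w.o.p. For all $s\in\delta\Z$, all $1\le s\le t\le\min(T,s+\tau_*+t_*)$ and all sites $x$ with $|x-y_s(t)|\le N\delta$, the value $\eta^-_t(x)$ lies between $\zeta^{s-k\delta}_t(x)$ and $\zeta^{s+k\delta}_t(x)$.
\end{proposition}

\begin{proof}
Every front below is launched from $0$ at a time $s'\in\delta\Z$, for a pair whose densities are within $O(\delta)$ of $r(\cdot-s')$. It is followed for a time $\tau_*+4t_*$.

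By Lemma~\ref{lem:front}, w.o.p. each front stays within $N^{0.72}=o(N\delta)$ of a curve $\bar y(\cdot-s')$. This curve depends only on the type of the pair, and satisfies $\bar y=N\xi+O(N\delta)$ and $\bar y'\ge cN$. So we can fix $k$ such that, for $s,t,x$ as in the statement:
\begin{itemize}
\item a front launched at $s-k\delta$ or $s-(k-1)\delta$ is to the right of $x$ at time $t$, and has not yet reached $N_-$;
\item a front launched at $s+k\delta$ or $s+(k-1)\delta$, if already launched, is to the left of $x$ at time $t$.
\end{itemize}

\smallskip\noindent\emph{Case $\kappa<\alpha$.} Let $s'=s+k\delta$. Up to time $s'$ the thresholds of $\zeta^{s'}$ dominate those of $\eta^-$, so $\eta^-\le\zeta^{s'}$. After time $s'$, apply Lemma~\ref{lem:shield}(b) with the front of $\zeta^{s'-\delta}\le\zeta^{s'}$ launched at $s'$. This gives $\eta^-_t(x)\le\zeta^{s'}_t(x)$.

Now let $s'=s-k\delta$. After time $s'$ the entry threshold of $\zeta^{s'}$ is at most $\alpha$. Apply Lemma~\ref{lem:shield}(a) with the front of $\zeta^{s'}\le\zeta^{s'+\delta}$ launched at $s'$. This gives $\zeta^{s'}_t(x)\le\eta^-_t(x)$.

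\smallskip\noindent\emph{Case $\kappa=\alpha$.} The upper bound holds everywhere, by monotonicity. For the lower bound we argue as above. In place of $\zeta^{s'+\delta}$ we use the product solution which has density $\alpha+\delta$ until time $s'$ and bulk threshold $\kappa$ afterwards.

\smallskip\noindent\emph{Case $\kappa>\alpha$.} Fix $p\in\{0,1\}$. For $s'\in\{\delta,2\delta,\dots\}$, let $X^{s'}$ be the rightmost red discrepancy of the pair $\zeta^{s'+p\delta}\le\zeta^{s'+(p-1)\delta}$, with the front launched at $s'$. Set $X^{s'}=0$ before the launch. Set $X^{s'}=\infty$ once we stop following it, by which time it is far beyond $N_-$. Set $X^0=\infty$. Define the staircase
\[
\Sigma^p:=\zeta^{s'+p\delta}\quad\text{on }(X^{s'+\delta},X^{s'}],\qquad s'\in\{0,\delta,2\delta,\dots\}.
\]

Two consecutive fronts are at distance at least $cN\delta$ once both are launched, and the jumps of a front are $o(N\delta)$. So each ring acts on $\Sigma^p$ as it acts on a single pasted process. By \textbf{(P2)}, $\Sigma^p$ follows the bulk rules on $[1,N_-]$, with threshold $\kappa$.

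During $[s',s'+\delta)$ the entry threshold of $\Sigma^p$ is $r(\cdot-s'-p\delta)$. This is at least $\alpha$ for $p=0$, and at most $\alpha$ for $p=1$. Since $\eta^-$ starts empty and has exit threshold $0$, we get $\eta^-\le\Sigma^0$.

Moreover $\Sigma^1$ vanishes at each of its own fronts, by \textbf{(P1)}. Lemma~\ref{lem:shield}(a), with the front $X^{s-(k-1)\delta}$ of $\Sigma^1$, gives $\Sigma^1_t(x)\le\eta^-_t(x)$. By the choice of $k$, both staircases coincide at $(t,x)$ with levels whose index is in $[s-k\delta,s+k\delta]$.
\end{proof}

\section{Consistency}

We call $\{(t,x):|x-y_s(t)|\le N\delta\}$, with $t$ as in Proposition~\ref{prop:trap}, the \emph{tube} of index $s$. We denote by $\zl\le\zu$ the two levels which trap $\eta^-$ in it.

\subsection{Proof of \textbf{(H1)}}

In a tube, the densities of $\zl$ and $\zu$ are $\rho_-(x/N)+O(\delta)$. By Hoeffding's inequality, their sums over an interval of length at most $2N\delta$ are w.o.p. within $N^{0.37}$ of their means. So for any interval $I$ contained in a tube at time $t$,
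\begin{equation}\label{eq:tube}
\sum_{x\in I}\big(\eta^-_t(x)-\rho_-(x/N)\big)=O(\cE),\qquad \sum_{x\in I}\big(\zu_t(x)-\zl_t(x)\big)=O(\cE).
\end{equation}
An interval $I$ as in \textbf{(H1)} is covered by $O(1+|I|/(N\delta))$ tubes. This proves the first assertion.

For the second, note that $\eta^-_T$ and $\zl_T$ differ at a given site of the tube with probability $O(\delta)$, and that $\zl_T$ has a Bernoulli law.

\subsection{Proof of \textbf{(H2)}}

Write $r=r(u-s)$. We have the identity $j(\varrho)-\varrho\,v(r)=r^2-(\varrho-r)^2$. So Proposition~\ref{prop:flux}, with $\lambda=O(\delta)$, gives on any time interval
\begin{equation}\label{eq:levels}
\Gamma_{y_s}[\zl]=N\int r^2\dd u+O(\cE),\qquad \Gamma_{y_s}[\zu]=N\int r^2\dd u+O(\cE).
\end{equation}
If $\kappa=\alpha$, then $\eta^-=\zu$ in the tube and we are done. Otherwise let $\zu'$ be the next level above $\zu$.

Cut $[s,s+\tau_*+t_*]$ into a bounded number of intervals, of a small length $c$. At the beginning of each, launch a front of $\zu\le\zu'$ from $y_s+\lfloor N\delta/2\rfloor$. The speed of its curve differs from that of $y_s$ by $O(N\delta)$. So if $c$ is small enough, Lemma~\ref{lem:front} shows that $y_s<X<y_s+N\delta$ throughout the interval.

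The site $X$ is empty in $\zu$, hence also in $\eta^-$ and $\zl$. None of these three processes can jump across $(X,X+1)$. When $X$ moves to the right, it passes over one empty site. When it moves to the left, the flux increases by the number of particles passed over, which is monotone in the configuration. Therefore
\begin{equation}\label{eq:order}
\Gamma_X[\zl]\le\Gamma_X[\eta^-]\le\Gamma_X[\zu].
\end{equation}

Apply~\eqref{eq:balance} along $X$ and along $y_s$ to the difference $\omega=\zu-\eta^-$ or $\omega=\eta^--\zl$. It shows that $|\Gamma_X[\omega]-\Gamma_{y_s}[\omega]|$ is at most the sum of two terms:
\begin{itemize}
\item the number of discrepancies of $\zl\le\zu$ in the tube at the initial and final times, which is $O(\cE)$ by~\eqref{eq:tube};
\item the number of resets which hit such a discrepancy in the tube. Its compensator is $O(\cE)$ by~\eqref{eq:tube}, so it is w.o.p. $O(\cE)$.
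\end{itemize}
Hence~\eqref{eq:order} holds with $y_s$ in place of $X$, up to an error $O(\cE)$. Summing over the intervals and using~\eqref{eq:levels} proves \textbf{(H2)}.

\subsection{Proof of \textbf{(H3)}}

Let $\zeta^*$ be a product solution of density $\alpha$ without resets. It uses the given bond clocks on $[0,N/3]$, fresh independent clocks elsewhere, and a fresh initial configuration. Put $\chi^-:=\zeta^*_T$. The independence properties in \textbf{(H3)} are then clear.

Apply~\eqref{eq:balance} and Proposition~\ref{prop:flux}, with $\lambda=0$, to the path $\bar y(u)=Nv(\alpha)(u-s)$. We get w.o.p.
\[
\Gamma_0[\zeta^*](s,T]-Nj(\alpha)(T-s)=\sum_{x\le Nv(\alpha)(T-s)}(\chi^-_x-\alpha)+O(N^{0.44}).
\]
It is now enough to show that
\begin{equation}\label{eq:site1}
\PP\big(\eta^-_t(1)\ne\zeta^*_t(1)\big)=O(N^{-3/5})\qquad\text{for }2\le t\le T.
\end{equation}
Indeed, the expected number of entries during $[2,T]$ made by only one of the two processes is then $O(TN^{2/5})=o(\cE)$.

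Let $n:=\lfloor N^{1/5}\rfloor$ and $s:=t-n/N$. Let $\omega$ be the process on $[1,4n]$ without resets, with entry threshold $\alpha$ and exit threshold $0$, which is empty at time $s$. Except with probability $O(n^2/N)=O(N^{-3/5})$, there is no reset in $[1,4n]$ during $[s,t]$. On this event $\omega\le\eta^-$ on $[1,4n]$. We prove the reverse inequality at site $1$ and time $t$.

Fix $\alpha<\varrho<\varrho'<\frac12$. By Proposition~\ref{prop:trap}, w.o.p. $\eta^-_s$ is bounded on $[1,4n]$ by a Bernoulli configuration of density $\alpha+O(\delta)$. Add particles independently to it, to obtain configurations $\hat\zeta_s\le\hat\zeta'_s$ on $[1,n^2]$ with laws $\nu_\varrho$ and $\nu_{\varrho'}$. Let them evolve as product solutions without resets.

The inequality $\eta^-\le\hat\zeta$ holds on an interval $[1,m]$, where $m$ starts at $4n$ and decreases by one only when the bond $(m,m+1)$ rings. The number of such rings is dominated by a Poisson variable of mean $n$. So w.o.p. the inequality holds on $[1,2n]$ throughout $[s,t]$.

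Launch a front of $\hat\zeta\le\hat\zeta'$ at time $s$ from $0$. After a change of time scale, Lemma~\ref{lem:front} applies with $n$ in place of $N$ and $\lambda=1$. It shows that w.o.p. $X\le2n$ on $[s,t]$ and $X_t\ge1$. Thus $\eta^-$ vanishes at $X$, and Lemma~\ref{lem:shield}(a) gives $\eta^-_t(1)\le\omega_t(1)$.

The same argument shows that $\zeta^*_t(1)=\omega_t(1)$ w.o.p. This proves~\eqref{eq:site1}, and completes the proof of Theorem~\ref{thm:main}.\qed

\appendix

\section{Quantitative flux estimate for product solutions}\label{app}

We prove Proposition~\ref{prop:flux}. The block decomposition is the usual one for second-order Boltzmann--Gibbs principles~\cite{GJ14}, and the exponential bound uses a time-dependent reference measure as in~\cite{JM18}. The exponents are not optimal.

Put $\ell:=\lfloor N^{1/4}\rfloor$, $L:=\ell\lfloor N^{5/8}\rfloor$ and $\omega_x:=\zeta(x)-\varrho$. We write $A\lesssim B$ if $|A|\le N^{0.001}B$ w.o.p. At each time the $\omega_x$ are independent and centred.

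We use the following fact several times. If $A_u$ is a sum of $m$ independent centred variables with uniformly bounded moments of all orders, then $\int_s^t|A_u|\dd u\lesssim\sqrt m$. This follows from the inequalities of Rosenthal, Minkowski and Markov.

\subsection{Averaging over parallel paths}

Let $1\le k\le L$. The compensator of the resets at $x$ has density $\Omega(\theta-\zeta(x))=\dot\varrho-\Omega\omega_x$. So by~\eqref{eq:balance},
\[
\Gamma_y[\zeta]-\Gamma_{y+k}[\zeta]=\Big[\sum_{y<x\le y+k}\omega_x\Big]_s^t+\Omega\int_s^t\sum_{y<x\le y+k}\omega_x\dd u+\text{martingale},
\]
where the martingale has bracket $O(LT)$. This difference is $\lesssim\sqrt L\le N^{7/16}$. We may therefore replace $\Gamma_y$ by $\bar\Gamma:=L^{-1}\sum_{k=1}^L\Gamma_{y+k}[\zeta]$.

Let $m(u):=L^{-1}\sum_{k=1}^L\zeta_u(y_u+k)$. By the definition of the flux,
\[
\bar\Gamma=\frac NL\int_s^t\sum_{k=1}^L\zeta(y+k)\big(1-\zeta(y+k+1)\big)\dd u-\int_s^tm\dd y+\text{martingale}.
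\]
Here the martingale has bracket $O(NT/L)$ and jumps of size $1/L$. The total variation of $m$ is $\lesssim N/L$, and $|y-\bar y|\le1$. An integration by parts shows that replacing $\mathrm dy$ by $\bar y'\dd u$ costs $\lesssim N/L$. Next,
\[
\zeta(x)(1-\zeta(x+1))=j(\varrho)+(1-\varrho)\omega_x-\varrho\,\omega_{x+1}-\omega_x\omega_{x+1}.
\]
Up to an error $\lesssim N/L$, we obtain
\[
\bar\Gamma-\int_s^t\big(Nj(\varrho)-\varrho\bar y'\big)\dd u=\int_s^t\big(Nv(\varrho)-\bar y'\big)(m-\varrho)\dd u-\frac NL\int_s^t\sum_{k=1}^L\omega_{y+k}\,\omega_{y+k+1}\dd u .
\]
The first term on the right is $\lesssim\lambda N/\sqrt L=O(\lambda N^{9/16})$. It remains to bound the second one.

\subsection{The quadratic term}

Cut $(y,y+L]$ into $L/\ell$ blocks $B$ of length $\ell$. Put
\[
V_B:=\sum_{x,x+1\in B}\omega_x\omega_{x+1},\qquad \bar V_B:=\E\Big[V_B\,\Big|\,\sum_{x\in B}\omega_x\Big]=\frac1\ell\Big[\Big(\sum_{x\in B}\omega_x\Big)^2-\sum_{x\in B}\omega_x^2\Big].
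\]
The $\bar V_B$ are independent and centred, with bounded moments. So are the $L/\ell$ products $\omega_x\omega_{x+1}$ in which $x$ is the last site of a block. These two families contribute $\lesssim(N/L)\sqrt{L/\ell}=O(N^{7/16})$.

To treat what is left, let
\[
\Psi_u:=\pm N^{-7/16}\frac NL\sum_B(V_B-\bar V_B),\qquad f_u(\eta):=\E\Big[e^{\int_s^u\Psi}\,\Big|\,\zeta_u=\eta\Big].
\]
Write $\nu=\nu_{\varrho(u)}$, let $\|\cdot\|$ be the norm of $L^2(\nu)$, and let $\cL$ be the generator of $\zeta$ at time $u$. We have $\partial_u\nu=\nu\cL$ and $\partial_u(f\nu)=(f\nu)\cL+\Psi f\nu$. Hence
\[
\frac{\mathrm d}{\mathrm du}\|f\|^2=2\nu(\Psi f^2)-\nu\big(\cL f^2-2f\cL f\big)\le2\nu(\Psi f^2)-\frac N2\sum_B\mathcal D_B,
\]
where $\mathcal D_B:=\sum_{x,x+1\in B}\nu\big[(f(\eta^{x,x+1})-f(\eta))^2\big]$.

Let $\bar f$ be the conditional expectation of $f$ given the mass in $B$ and the configuration outside $B$. The Poincar\'e inequality for symmetric exclusion on a segment~\cite{Qua92}, which is uniform in the number of particles, states that $\|f-\bar f\|^2\le C\ell^2\mathcal D_B$. Since $V_B-\bar V_B$ is conditionally centred and bounded by $2\ell$,
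\[
\big|\nu\big((V_B-\bar V_B)f^2\big)\big|=\big|\nu\big((V_B-\bar V_B)(f^2-\bar f^2)\big)\big|\le C\ell^2\|f\|\sqrt{\mathcal D_B}.
\]
Maximising over each $\mathcal D_B$ gives
\[
\frac{\mathrm d}{\mathrm du}\|f\|^2\le C\,\frac L\ell\,N^{-7/8}\,\frac{N\ell^4}{L^2}\,\|f\|^2\le C\|f\|^2 .
\]
Thus $\E\,e^{\int_s^t\Psi}\le\|f_t\|\le e^{CT}$, for both signs. By Markov's inequality,
\[
\frac NL\int_s^t\sum_B(V_B-\bar V_B)\dd u\lesssim N^{7/16}.
\]
Since $7/16+0.001<0.44$ and $9/16+0.001<0.57$, the proposition follows.\qed

\end{document}
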